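\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Push}{Push}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}[1]{\bigskip\noindent\textbf{#1.}}

\title[Point-pushing and circle bundles]{Point-pushing and circle bundles: a short proof of a theorem of Chen and Tshishiku}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a circle bundle of Euler number $k$ over a closed surface $S_g$. Chen and Tshishiku showed that the extension $\Mod(X)\to\Mod(S_g)$ is obtained from the Birman exact sequence by abelianizing the kernel and applying $k$ times Poincar\'e duality. We give a short proof, which consists of counting the zeros of one function on an annulus.
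\end{abstract}

\maketitle

\section{Introduction}

Let $X_g^k\to S_g$ be the oriented circle bundle of Euler number $k$ over the closed oriented surface of genus $g\ge1$. The $3$-torus, $(g,k)=(1,0)$, is excluded throughout. The mapping classes of $X_g^k$ that respect the orientations of fiber and base form a group $\Mod(X_g^k)$, which for $g\ge2$ is an extension
\begin{equation}\label{eqn:bundle}
1\to H^1(S_g;\Z)\xrightarrow{\ \tau\ }\Mod(X_g^k)\to\Mod(S_g)\to1.
\end{equation}

A second extension comes from marking a point $*\in S_g$. Let $\Mod(S_{g,1})$ be the mapping class group of the marked surface, and let $\pi'$ be the commutator subgroup of its point-pushing subgroup. For $g\ge2$, the Birman exact sequence modulo $\pi'$ reads
\begin{equation}\label{eqn:birman}
1\to H_1(S_g;\Z)\xrightarrow{\Push}\Mod(S_{g,1})/\pi'\to\Mod(S_g)\to1.
\end{equation}
The two kernels are identified by Poincar\'e duality, $\delta(\gamma)=\langle-,\gamma\rangle$, where $\langle-,-\rangle$ is the intersection form. Our purpose is to give a short proof of the main theorem of \cite{CT}, which compares the extensions themselves.

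\begin{mainthm}[Chen--Tshishiku]\label{thm:main}
For all $g\ge1$ and $k\in\Z$ with $(g,k)\ne(1,0)$, there is a homomorphism $\Psi$ making the following diagram commute.
\[\begin{tikzcd}
H_1(S_g;\Z)\arrow[r,"\Push"]\arrow[d,"k\delta"']&
\Mod(S_{g,1})/\pi'\arrow[r]\arrow[d,"\Psi"]&
\Mod(S_g)\arrow[r]\arrow[d,equal]&1\\
H^1(S_g;\Z)\arrow[r,"\tau"]&
\Mod(X_g^k)\arrow[r]&
\Mod(S_g)\arrow[r]&1
\end{tikzcd}\]
The rows are exact, and for $g\ge2$ they are the short exact sequences \eqref{eqn:birman} and \eqref{eqn:bundle}. If $k=\pm1$, all three vertical maps are isomorphisms.
\end{mainthm}

Chen and Tshishiku combine this theorem with cohomology computations of Morita to show that, for $g\ge2$, the sequence \eqref{eqn:bundle} splits exactly when $2g-2$ divides $k$. We do not revisit that deduction.

\p{Genus one} The arXiv version of \cite{CT} displays both rows as short exact sequences for $g=1$ too. This needs a correction: on the torus, $\Push$ is trivial and $\tau$ has kernel $kH^1(S_1;\Z)$. See \S\ref{sec:background}, and compare \cite[Example 8.12]{survey} for $k=1$. The rest of the statement holds in genus one, and we prove it along with the other cases.

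\p{Previous work and proof techniques} In \cite[\S3]{CT}, the map $\Psi$ is built from automorphisms of a free group, using the Dehn--Nielsen--Baer theorem for the punctured surface. It is shown to be well defined by finding the centralizer of the boundary word. Its values on point-pushing maps are then found by reducing to nonseparating simple loops and reading off from pictures how a push acts on three families of generators.

We replace these steps with a single count. The line bundle associated to $X_g^k$ has a section whose only zero is at $*$ and has index $k$. When $*$ is pushed around a loop $\gamma$, the winding number of the section along another loop $\alpha$ changes by $\pm k$ each time the zero crosses $\alpha$. The total change is $k\langle\alpha,\gamma\rangle$ (Proposition \ref{prop:push}). This treats all loops $\gamma$ at once, and the case of a null-homotopic loop shows that $\Psi$ is well defined.

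Our way of lifting surface diffeomorphisms is the topological description of $\Psi$ given in \cite[Remark 3.3]{CT}. The idea behind the count is classical. That moving a zero around a loop produces a nowhere-zero function dual to the loop is the topological part of Abel's theorem; see \cite[\S20]{Forster}. In the same spirit, Ebert and Randal-Williams \cite{ERW} study the fundamental group of the universal Picard variety of degree $k$ as an extension of $\Mod(S_g)$ by $H^1(S_g;\Z)$, and Li, Litt, Salter and Srinivasan \cite{LLSS} identify it with $\Mod(S_{g,1})/\pi'$ for $k=1$ by the Abel--Jacobi map. Our proof uses none of these results.

\p{Section outline} In \S\ref{sec:background} we fix conventions and recall the two rows of the diagram. The proof of Theorem \ref{thm:main} is in \S\ref{sec:main}.

\section{Circle bundles and mapping class groups}\label{sec:background}

This section is standard background. From now on we write $S=S_g$ and $X=X_g^k$.

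\subsection{The Euler number}\label{sec:euler}
Write $X=(L\setminus0)/\R_{>0}$, where $L\to S$ is a complex line bundle. Since $S\setminus\{*\}$ is homotopy equivalent to a graph, $L$ has a unit section over it. Scaling by the distance to $*$ gives a continuous section
\[s:S\to L\quad\text{whose only zero is }*.\]
By the definition of the Euler number, this zero has index $k$.

A \emph{bundle map} is a homeomorphism of $L$ that covers an orientation-preserving diffeomorphism of $S$ and is complex linear on fibers. It induces a homeomorphism of $X$.

\subsection{\boldmath The group $\Mod(X)$}\label{sec:modX}
The class $z$ of the fiber generates the center of $\pi_1(X)$, and the quotient map $w\mapsto\bar w$ by the center has image $\pi_1(S)$. As in \cite{CT}, the group $\Mod(X)<\pi_0\Homeo(X)$ consists of the classes that fix $z$ and induce an orientation-preserving outer automorphism of $\pi_1(S)$. By the Dehn--Nielsen--Baer theorem \cite[Thm.\ 8.1]{FM}, these outer automorphisms form the group $\Mod(S)$. This defines $\Mod(X)\to\Mod(S)$. A bundle map $F$ covering $f$ gives a class $[F]\in\Mod(X)$ that projects to $[f]$.

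Identify $H^1(S;\Z)$ with the group of homotopy classes of maps $u:S\to\C^\times$, so that $[u]$ takes the value $\deg(u\circ\alpha)$ on a loop $\alpha$. Then
\[\tau[u]=[\text{multiplication by }u]\in\Mod(X).\]
On $\pi_1(X)$, the class $\tau(\phi)$ acts as the transvection $w\mapsto wz^{\phi(\bar w)}$.

We recall why the bottom row is exact (cf.\ \cite{CR}). Waldhausen's theorem \cite[Cor.\ 7.5]{Waldhausen} says that $\pi_0\Homeo(X)\to\Out(\pi_1(X))$ is an isomorphism. The automorphisms that fix $z$ and induce the identity of $\pi_1(S)$ are exactly the transvections, so the image of $\tau$ is the kernel of $\Mod(X)\to\Mod(S)$. Conjugation by $w$ is a transvection only if $\bar w$ is central, so $\tau$ is injective for $g\ge2$. For $g=1$, lifts $A,B$ of the standard generators of $\pi_1(S)$ satisfy $[A,B]=z^k$, so $\ker\tau=kH^1(S;\Z)$. Surjectivity onto $\Mod(S)$ will be visible in \S\ref{sec:lift}.

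\subsection{Point-pushing}\label{sec:push}
We use the smooth model $\Mod(S_{g,1})=\pi_0\Diff^+(S,*)$. Evaluation at $*$ is a fibration $\Diff^+(S)\to S$, and its homotopy sequence ends with
\[\pi_1(S,*)\xrightarrow{\Push}\Mod(S_{g,1})\to\Mod(S)\to1.\]
By definition, $f$ represents $\Push(\gamma)$ if there is a smooth isotopy $f_t$ from $f_0=f$ to $f_1=\id$ whose track $t\mapsto f_t(*)$ represents $\gamma$. With this direction of time, $\Push$ is a homomorphism, and $\Push(\gamma)$ acts on $\pi_1(S,*)$ by $x\mapsto\gamma x\gamma^{-1}$. For $g\ge2$ it is injective \cite[\S4.2]{FM}. For $g=1$ it is trivial, since every loop is the track of a loop of translations. Dividing by $\pi'$ gives the top row of the diagram.

\section{Comparing the two extensions}\label{sec:main}

We first lift diffeomorphisms of $S$ to $X$, and then compute the lift of a point-pushing map.

\subsection{\boldmath A lift $f\mapsto\hat f$}\label{sec:lift}
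Let $G<\Diff^+(S,*)$ be the group of diffeomorphisms that are the identity near $*$. It surjects onto $\Mod(S_{g,1})$, by uniqueness of tubular neighborhoods. For $f\in G$, set
\[\hat f\big(\lambda\,s(x)\big)=\lambda\,s\big(f(x)\big)\qquad(x\ne*,\ \lambda\in\C).\]
This is the identity over a punctured neighborhood of $*$, so it extends by the identity to a bundle map covering $f$. The formula shows that $f\mapsto\hat f$ is a homomorphism.

\subsection{The lift of a point-pushing map}

\begin{proposition}\label{prop:push}
If $f\in G$ represents $\Push(\gamma)$, then $[\hat f]=\tau\big(k\delta(\gamma)\big)$ in $\Mod(X)$.
\end{proposition}

\begin{proof}
Take an isotopy $f_t$ from $f$ to $\id$ as in \S\ref{sec:push}, and write $\gamma(t)=f_t(*)$. By the covering homotopy theorem \cite[\S11.3]{Steenrod}, it is covered by an isotopy of bundle maps $F_t$ with $F_0=\hat f$. Since $F_1$ covers the identity, it is multiplication by some $u:S\to\C^\times$. Thus $[\hat f]=\tau[u]$, and we must show that
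\begin{equation}\label{eqn:count}
\deg(u\circ\alpha)=k\langle\alpha,\gamma\rangle
\end{equation}
for every loop $\alpha:S^1\to S$. We may assume that $\alpha$ is smooth, misses $*$, and is transverse to $\gamma$.

Put $a(t,\theta)=f_t^{-1}(\alpha(\theta))$. As $s$ does not vanish on $\alpha$, the equation
\[F_t\big(s(a(t,\theta))\big)=h(t,\theta)\,s(\alpha(\theta))\]
defines a continuous function $h:[0,1]\times S^1\to\C$. On the boundary, $h(0,\cdot)=1$ by the definition of $\hat f$, and $h(1,\cdot)=u\circ\alpha$. The zeros of $h$ are the points where $a(t,\theta)=*$, that is, the finitely many crossings $\alpha(\theta)=\gamma(t)$. By the argument principle, their indices add up to $\deg(u\circ\alpha)$.

At a crossing, differentiating $f_t(a(t,\theta))=\alpha(\theta)$ gives
\[Df_t(\partial_ta)=-\gamma'(t),\qquad Df_t(\partial_\theta a)=\alpha'(\theta).\]
The bases $(-\gamma',\alpha')$ and $(\alpha',\gamma')$ have the same orientation, and $f_t$ preserves orientation. So $a$ is a local diffeomorphism there, and its sign is the sign $\epsilon$ with which the crossing counts in $\langle\alpha,\gamma\rangle$. Near the crossing, in a trivialization of $L$ around $*$, the function $h$ is $s\circ a$ times a nowhere-zero function. Since $s$ has index $k$ at $*$, the index of $h$ is $\epsilon k$. Summing over the crossings gives \eqref{eqn:count}.
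\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
An element of the kernel of the surjection $G\to\Mod(S_{g,1})/\pi'$ represents $\Push(\gamma)$ for a null-homologous loop $\gamma$. By Proposition \ref{prop:push}, the homomorphism $f\mapsto[\hat f]$ is trivial on this kernel, so it descends to
\[\Psi:\Mod(S_{g,1})/\pi'\to\Mod(X).\]
The left square commutes by Proposition \ref{prop:push}, and the right square commutes because $\hat f$ covers $f$.

Finally let $k=\pm1$, so that $k\delta$ is an isomorphism. For $g\ge2$, the five lemma shows that $\Psi$ is one too. For $g=1$, both $\Push$ and $\tau$ are trivial, so both middle groups project isomorphically to $\Mod(S)$, and again $\Psi$ is an isomorphism.\qed

\begin{thebibliography}{LLSS23}

\bibitem[B+26]{survey}
P.~Bader, R.~Boyd, G.~Carfora, G.~Corrigan, D.~Galvin, C.~Nagy, J.~Nicholson, W.~Niu, I.~Nonino, M.~Pencovitch and M.~Powell, \emph{A survey on mapping class groups of 3-manifolds}, arXiv:2609.00233.

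\bibitem[CT24]{CT}
L.~Chen and B.~Tshishiku, \emph{Mapping class groups of circle bundles over a surface}, Michigan Math.\ J., advance publication (2024), doi:10.1307/mmj/20236382. References here are to the version arXiv:2301.05375.

\bibitem[CR77]{CR}
P.~E.~Conner and F.~Raymond, \emph{Deforming homotopy equivalences to homeomorphisms in aspherical manifolds}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{83} (1977), 36--85.

\bibitem[ERW12]{ERW}
J.~Ebert and O.~Randal-Williams, \emph{Stable cohomology of the universal Picard varieties and the extended mapping class group}, Doc.\ Math.\ \textbf{17} (2012); arXiv:1012.0901.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[For81]{Forster}
O.~Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

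\bibitem[LLSS23]{LLSS}
W.~Li, D.~Litt, N.~Salter and P.~Srinivasan, \emph{Surface bundles and the section conjecture}, Math.\ Ann.\ \textbf{386} (2023); arXiv:2010.07331.

\bibitem[Ste51]{Steenrod}
N.~Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem[Wal68]{Waldhausen}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann.\ of Math.\ (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
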